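\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Antipodal pairs and a variance refinement of ultra-log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn and Neiman proved that the rank sequence of a measure on $2^{[n]}$ with the
conditional antipodal pairs property satisfies
$a_l^2\ge \bigl(1+\frac{n+1}{l(n-l)}\bigr)a_{l-1}a_{l+1}$.
We show that $l(n-l)$ may be replaced by $nV$, where $V\le l(n-l)/n$ is the
sum of the variances of the coordinates on level $l$.
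We also find the cases of equality and the best bound that depends on $V$ alone.
Applications include refinements of the strongest form of Mason's inequality
and of Liggett's convolution theorem, and a proof, in ultra-log-concave form, of
Wagner's conjecture on degree-constrained subgraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

\mn
{\em Antipodal pairs and the main result}

We begin with the definitions. A {\em measure} is a probability
measure $\mu$ on the subsets of $[n]=\{1,\ldots,n\}$. {\em Level} $l$ is the
collection $\binom{[n]}{l}$ of $l$-subsets, and the masses $a_0,\ldots,a_n$ of the levels
form the {\em rank sequence} of $\mu$. A nonnegative sequence is
{\em log-concave} (LC) if $a_l^2\ge a_{l-1}a_{l+1}$ for all $l$. It is
{\em ultra-log-concave} (ULC) if it has no internal zeros and $(a_l/\binom nl)$ is LC.
The last condition says that
\begin{equation}\label{ulc}
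a_l^2\ \ge\ \Bigl(1+\frac{n+1}{l(n-l)}\Bigr)a_{l-1}a_{l+1}\qquad(1\le l\le n-1).
\end{equation}

For $I\sub J\sub[n]$ let
$$\beta_i(I,J)=\sum\{\mu(X)\mu(Y):\ X\cap Y=I,\ X\cup Y=J,\ |X\sm I|=i\},$$
a sum over ordered pairs of antipodal points of the interval $[I,J]$.
When $|J\sm I|=2k>0$, we say $\mu$ has the {\em antipodal pairs property} (APP) on $[I,J]$ if
the average term of $\beta_k$ is at least that of $\beta_{k-1}$, that is, if
\begin{equation}\label{app}
\beta_{k-1}(I,J)\ \le\ \frac{k}{k+1}\,\beta_k(I,J).
\end{equation}
If this holds for all such intervals, $\mu$ has the
{\em conditional antipodal pairs property} (CAPP).
A {\em product measure}, $\mu(X)\propto\prod_{i\in X}w_i$ with all $w_i>0$,
always gives equality in (\ref{app}).
These properties were introduced by Kahn and Neiman, who proved the following.

\begin{thm}[\cite{KN}]\label{TKN}
The CAPP implies {\rm(\ref{ulc})}. In particular, a rank sequence without internal
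zeros that comes from a measure with the CAPP is ULC.
\end{thm}

Every ULC sequence is, up to scaling, the rank sequence of a measure with the CAPP
\cite[Section 4]{KN}, so a stronger conclusion has to involve more than the rank sequence.
We use the marginals. Fix $l$ with $1\le l\le n-1$ and $a_l>0$, and set
$$p_i=\mu\bigl(i\in X\ \big|\ |X|=l\bigr),\qquad
V=\sum_{i=1}^np_i(1-p_i),\qquad
\rho=\frac{a_{l-1}a_{l+1}}{a_l^2}.$$
Since $\sum p_i=l$, we have
\begin{equation}\label{nV}
nV=l(n-l)-\sum_{i<j}(p_i-p_j)^2 .
\end{equation}
Our main theorem says that $nV$ can take the place of $l(n-l)$ in (\ref{ulc}).

\begin{thm}\label{Tmain}
If $\mu$ has the CAPP, then $\rho\le nV/(nV+n+1)$. For $V>0$ this reads
\begin{equation}\label{main}
a_l^2\ \ge\ \Bigl(1+\frac{n+1}{nV}\Bigr)a_{l-1}a_{l+1},
\end{equation}
and equality holds if and only if $\mu$ is constant on each of the levels
$l-1$, $l$, $l+1$, with the three values in geometric progression.
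\end{thm}

By (\ref{nV}), the constant in (\ref{main}) is strictly larger than that in (\ref{ulc})
unless all the $p_i$ are equal. The gain can be large: for $l$ near $n/2$ the constant in
(\ref{ulc}) is about $1+4/n$, while that in (\ref{main}) always exceeds $1+1/V$.
Theorem \ref{Tmain} is proved in Section \ref{sec:proof}. The proof
does not use Theorem \ref{TKN} or the Johnson scheme computation on which it rests.
The remainder of this section discusses sharpness and states the applications.

\mn
{\em Sharpness}

For fixed $n$, uniform measure shows that (\ref{main}) is best possible at each of the values
$V=l(n-l)/n$. We have not determined the best bound between these values,
but we can do so for every $V$ when $n$ is unrestricted.
Let $\Phi$ be the function on $[0,\infty)$ that equals $k/(k+1)$ at each integer $k$
and is linear between consecutive integers.

\begin{thm}\label{Tfree}
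{\rm(a)} If $\mu$ has the CAPP, then $\rho\le\Phi(V)$.\\
{\rm(b)} For each $V>0$, the supremum of $\rho$ over all $n$, $l$ and product measures
with this value of $V$ is $\Phi(V)$.
\end{thm}

The extremal measures in both theorems can be taken to be product measures. This suggests a
stronger statement: that among measures with the CAPP and given marginals
$p_1,\ldots,p_n$ on level $l$, a product measure maximizes $\rho$.
That statement is false.

\begin{prop}\label{Pfalse}
There are $n$, $l$, a measure $\mu$ with the CAPP, and a product measure $\nu$ with the same
marginals on level $l$, such that $\rho(\mu)>\rho(\nu)$.
\end{prop}
Theorem \ref{Tfree} and Proposition \ref{Pfalse} are proved in Section \ref{sec:sharp}.

\mn
{\em Degree-constrained subgraphs}

Let $G$ be a finite graph with edge set $[n]$, loops and multiple edges allowed.
For $H\sub[n]$ write $\deg_H(v)$ for the degree of the vertex $v$ in $H$, a loop counting twice.
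Given edge weights $\lambda_e>0$ and, for each vertex $v$, nonnegative {\em activities}
$w_v(0),w_v(1),\ldots$, let
\begin{equation}\label{holant}
\mu(H)\ \propto\ \prod_{e\in H}\lambda_e\prod_vw_v(\deg_H(v)),
\end{equation}
where we assume the right side is not identically zero.

\begin{thm}\label{Tgraph}
If each $w_v$ is LC without internal zeros, then the measure {\rm(\ref{holant})} has the CAPP
and its rank sequence has no internal zeros. The rank sequence is therefore ULC and
satisfies the bounds of Theorems \ref{Tmain} and \ref{Tfree}.
\end{thm}

Taking the $w_v$ to be indicators of intervals gives the next statement. With
``LC without internal zeros'' in place of ``ULC'' it was conjectured by
Wagner \cite[Conjecture 4.7]{Wagner}.

\begin{cor}\label{Cwagner}
Let $f,g$ be integer-valued functions on the vertices of $G$, and let $N_j$ be the number of
$j$-edge sets $H$ with $f(v)\le\deg_H(v)\le g(v)$ for all $v$. Then $(N_0,\ldots,N_n)$ is ULC.
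\end{cor}

For $g\le f+1$ the polynomial $\sum N_jz^j$ has only real zeros (see \cite{Wagner}, and \cite{HL}
for matchings), which implies ULC. For bipartite $G$, Corollary \ref{Cwagner} is contained in
Schweitzer's recent theorem on sums of two M$^\natural$-concave functions \cite{Sch}; a related
bipartite model was treated earlier, through the CAPP, in \cite{KNurn}.
As far as we know, the conjecture was open for general graphs.
Our proof, in Section \ref{sec:graph}, adapts the recursive coupling that
Chen and Gu \cite{CG} devised for sampling from the measures (\ref{holant}).

Liggett \cite{Liggett} proved that the convolution of two ULC sequences is ULC.
Theorem \ref{Tgraph} for a pair of disjoint stars refines this.

\begin{cor}\label{Cconv}
Let $(a_0,\ldots,a_n)$ be the convolution of ULC sequences $(b_0,\ldots,b_r)$ and $(c_0,\ldots,c_s)$,
where $r,s\ge1$ and $n=r+s$. Suppose $1\le l\le n-1$ and $a_l>0$, and put
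$x=\sum_i ib_ic_{l-i}/a_l$ and $y=l-x$. Then $\rho\le nV/(nV+n+1)$, where
$V=x(1-x/r)+y(1-y/s)$.
\end{cor}

\mn
{\em Mason's inequality}

Mason \cite{Mason} conjectured that the numbers $a_l$ of independent $l$-sets of a
matroid on $[n]$ satisfy (\ref{ulc}). This was proved by Anari, Liu, Oveis Gharan and Vinzant
\cite{ALOV} and by Br\"and\'en and Huh \cite{BH}, and the cases of equality were found in \cite{MNY}.
Kahn and Neiman had conjectured that uniform measure on the independent sets has the CAPP.
That conjecture follows from recent work of Ardila-Mantilla, Cristancho, Denham, Eur, Huh and Wang
\cite{ACDEHW} (see also \cite{CCLW}), so Theorem \ref{Tmain} applies.

\begin{cor}\label{Cmason}
Let $a_l$ be the number of independent $l$-sets of a matroid on $[n]$ of rank greater than $l\ge1$,
and let $p_i$ be the fraction of them that contain $i$. Then
$$\frac{a_l^2}{a_{l-1}a_{l+1}}\ \ge\ 1+\frac{n+1}{l(n-l)-\sum_{i<j}(p_i-p_j)^2}\,.$$
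More generally, the conclusions of Theorems \ref{Tmain} and \ref{Tfree}{\rm(a)} hold
whenever $\log\mu$ is M$^\natural$-concave.
\end{cor}

The proofs of (\ref{ulc}) in \cite{ALOV,BH}, and of its extension to M$^\natural$-concave functions in
\cite{ACDEHW}, show that a homogenized generating polynomial is Lorentzian.
That property alone does not imply (\ref{main}). We explain this in
Section \ref{sec:mason}, where we also compare Corollary \ref{Cmason} with a refinement of
Mason's inequality due to Chan and Pak \cite{CP}.

\section{Proof of Theorem \ref{Tmain}}\label{sec:proof}

For sets $X,Y$ of the same size put $d=d(X,Y)=|X\sm Y|$.
The first step is the grouping of terms used in \cite[Section 2]{KN}.

\begin{lemma}\label{Lgroup}
Let $1\le l\le n-1$, and suppose $\mu$ has the APP on every interval $[I,J]$ with $I\neq J$ and
$|I|+|J|=2l$. Then
\begin{equation}\label{group}
a_{l-1}a_{l+1}\ \le\sum_{X,Y\in\binom{[n]}{l}}\mu(X)\mu(Y)\,\frac{d(X,Y)}{d(X,Y)+1},
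\end{equation}
with equality if and only if {\rm(\ref{app})} is an equality for all these intervals.
\end{lemma}

\noindent{\em Proof.}
Sort the pairs contributing to each side by their intersection $I$ and union $J$.
Then $|I|+|J|=2l$; write $|J\sm I|=2k$. Pairs with $k=0$ contribute nothing. For $k\ge 1$
the contributions to the left and right sides are the two sides of (\ref{app}).\qed

The substance of Theorem \ref{Tmain} is an inequality for arbitrary distributions on one level.
Let $\psi$ be a probability measure on $\binom{[n]}{l}$, and let $X,Y$ be independent samples
from $\psi$, regarded as $0$-$1$ vectors. With $p=\E X$ we have $d=l-X\cdot Y$, and so
$$V(\psi):=\sum p_i(1-p_i)=l-|p|^2=\E d .$$

\begin{thm}\label{Tenergy}
For every $n\ge1$ and every probability measure $\psi$ on $\binom{[n]}{l}$,
\begin{equation}\label{energy}
\E\,\frac1{1+d}\ \ge\ \frac{n+1}{nV(\psi)+n+1}.
\end{equation}
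Equality holds if and only if $\psi$ is uniform or a point mass.
\end{thm}

The computation in \cite{KN} amounts to (\ref{energy}) with $l(n-l)$ in place of $nV(\psi)$,
and Jensen's inequality gives the lower bound $1/(V(\psi)+1)$; Theorem \ref{Tenergy} contains both.
To prove it we pass to a minimizer, as in the argument of Motzkin and Straus \cite{MS}, and
apply induction to the measures obtained by fixing one coordinate.

\mn{\em Proof of Theorem \ref{Tenergy}.}
Point masses give equality. So does uniform measure, for which $nV+n+1=(l+1)(n-l+1)$ and,
by Vandermonde's identity,
$$\E\,\frac1{1+d}=\binom nl^{-1}\sum_k\frac1{k+1}\binom lk\binom{n-l}k
=\binom nl^{-1}\frac1{l+1}\binom{n+1}{l}=\frac{n+1}{(l+1)(n-l+1)} .$$
For the rest we use induction on $n$. If $l\in\{0,n\}$, and in particular if $n=1$, there is
nothing to prove, so let $1\le l\le n-1$. Write
$$N=n+1,\qquad \kappa=\frac{n}{n+1},\qquad \kappa'=\frac{n-1}{n}.$$
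Let $\psi$ be any minimizer of $(1+\kappa V(\psi))\,\E[1/(1+d)]$ among the probability measures on
$\binom{[n]}l$, and let $\theta$ be the minimum. Point masses show that $\theta\le1$. We must show that
$\theta=1$ and that $\psi$ is uniform if $V(\psi)>0$.

\mn{\em Step 1: the condition for a minimum.}
Put $V=V(\psi)$ and $M=1+\kappa V$, so that $\E[1/(1+d)]=\theta/M$, and define
$$R(x,y)=\frac{M^2}{\theta\,(1+d(x,y))}+1+\kappa\, d(x,y)-2M\qquad
\bigl(x,y\in\tbinom{[n]}l\bigr).$$
Let $Q(\chi)=\sum_{x,y}\chi(x)\chi(y)R(x,y)$. For a probability measure $\chi$,
\begin{equation}\label{Q}
Q(\chi)=\frac{M^2}{\theta}\,\E_\chi\frac1{1+d}+\bigl(1+\kappa V(\chi)\bigr)-2M .
\end{equation}
The product of the first two terms is at least $M^2$ by the definition of $\theta$, so $Q(\chi)\ge0$.
By homogeneity $Q\ge0$ on all nonnegative vectors, while $Q(\psi)=0$.
If $\psi(x)>0$, we may perturb $\psi(x)$ in either direction, and so $\sum_y\psi(y)R(x,y)=0$.
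Writing $R$ for $R(X,Y)$, we conclude that $\E[h(X)R]=\E[h(Y)R]=0$ for every function $h$.
In particular $\E R=0$, and we may define
\begin{equation}\label{ri}
r_i=\E[X_iY_iR]=\E[(1-X_i)(1-Y_i)R].
\end{equation}

\mn{\em Step 2: the sum of the $r_i$.}
Let $C$ be the covariance matrix of $X$, and set
$$\sigma_i=\sum_jC_{ij}^2,\qquad t_i=\sum_jC_{ij}p_j,\qquad
\sigma=\sum_i\sigma_i=\tr C^2,\qquad \tau=\sum_ip_it_i=p^{T}Cp\ge0 .$$
Since $|X|$ is constant, the rows and columns of $C$ sum to zero; hence $\sum t_i=0$.
With $\xi=X-p$ and $\xi'=Y-p$,
$$V-d=X\cdot Y-|p|^2=\xi\cdot\xi'+p\cdot\xi+p\cdot\xi' .$$
The last three terms have mean zero and are uncorrelated, so $\Var d=\sigma+2\tau$. Using $\E R=0$ and
$\frac{V-d}{1+d}=\frac{1+V}{1+d}-1$, we find
$$\sum_ir_i=\E[(V-d)R]=M(1+V)-\frac{M^2}{\theta}-\kappa\Var d .$$
As $1+V-M=V/N$ and $NM=N+nV$, this is
\begin{equation}\label{sum}
N^2\sum_ir_i=NV+nV^2-N^2M^2(\theta^{-1}-1)-nN(\sigma+2\tau).
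\end{equation}

\mn{\em Step 3: a lower bound for each $r_i$.}
Fix $i$ and put $q_i=1-p_i$ and $v_i=p_iq_i$. We claim that
\begin{equation}\label{site}
N^2r_i\ \ge\ (2n-4)\sigma_i+\Bigl(\frac Nn-4v_i\Bigr)V-4t_i(2p_i-1).
\end{equation}
For $b\in\{0,1\}$ let $\psi_b$ be $\psi$ conditioned on $X_i=b$ (when this has positive probability),
and let $V_b=V(\psi_b)$. Each $\psi_b$ may be viewed as a measure on one level of $2^{[n]\sm\{i\}}$.

Suppose $p_i>0$ and put $z=1+\kappa'V_1$. By (\ref{ri}) we have $r_i=p_i^2Q(\psi_1)$. The induction
hypothesis gives $\E_{\psi_1}[1/(1+d)]\ge1/z$, so (\ref{Q}) and $\theta\le1$ yield
$$r_i\ \ge\ p_i^2M^2/z+p_i^2(1+\kappa V_1-2M).$$
Now $p_i^2M^2/z\ge2Mp_is-s^2z$ for all real $s$. We take $s=(np_i+1)/N=p_i+q_i/N$, which gives
$$r_i\ \ge\ 2Mp_i(s-p_i)+p_i^2-s^2-(\kappa's^2-\kappa p_i^2)V_1 .$$
The coefficients simplify:
\begin{align*}
N^2\bigl[2Mp_i(s-p_i)+p_i^2-s^2\bigr]&=2NMv_i-2Nv_i-q_i^2=2nv_iV-q_i^2,\\
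N^2(\kappa's^2-\kappa p_i^2)&=\kappa'(np_i+1)^2-nNp_i^2=\kappa'+2nv_i-2p_i .
\end{align*}
Thus
\begin{equation}\label{b1}
N^2r_i\ \ge\ 2nv_iV-q_i^2-(\kappa'+2nv_i-2p_i)V_1 .
\end{equation}
If $q_i>0$, the same argument with the second expression in (\ref{ri}) gives
\begin{equation}\label{b0}
N^2r_i\ \ge\ 2nv_iV-p_i^2-(\kappa'+2nv_i-2q_i)V_0 .
\end{equation}

If $p_i=1$, then $v_i=\sigma_i=t_i=0$ and $V_1=V$, and (\ref{b1}) is (\ref{site}) because $2-\kappa'=N/n$.
Likewise (\ref{b0}) is (\ref{site}) if $p_i=0$. So let $0<p_i<1$.
The mean vectors of $\psi_1$ and $\psi_0$ are $p+C_i/p_i$ and $p-C_i/q_i$, where $C_i$ is the $i$th row of $C$. Hence
$$V_1=V-\frac{2t_i}{p_i}-\frac{\sigma_i}{p_i^2},\qquad V_0=V+\frac{2t_i}{q_i}-\frac{\sigma_i}{q_i^2},$$
and so
$$p_iV_1+q_iV_0=V-\frac{\sigma_i}{v_i},\qquad
p_i^2V_1+q_i^2V_0=(1-2v_i)V-2t_i(2p_i-1)-2\sigma_i .$$
Adding $p_i$ times (\ref{b1}) to $q_i$ times (\ref{b0}) now gives
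$$N^2r_i\ \ge\ \Bigl(\frac{\kappa'\sigma_i}{v_i}-v_i\Bigr)+(2n-4)\sigma_i+(2-\kappa'-4v_i)V-4t_i(2p_i-1).$$
Since $C_{ii}=v_i$ and $\sum_{j\ne i}C_{ij}=-v_i$, Cauchy--Schwarz gives
$\sigma_i\ge v_i^2+v_i^2/(n-1)=v_i^2/\kappa'$. The first bracket is therefore nonnegative, and (\ref{site}) follows.

\mn{\em Step 4: comparison.}
Summing (\ref{site}) over $i$ gives
$N^2\sum r_i\ge(2n-4)\sigma+NV-4V^2-8\tau$. Together with (\ref{sum}) and the identity
$nN+2n-4=(n+4)(n-1)$, this yields
\begin{equation}\label{final}
N^2M^2(\theta^{-1}-1)+(n+4)\bigl[(n-1)\sigma-V^2\bigr]+(2nN-8)\tau\ \le\ 0 .
\end{equation}
The matrix $C$ is symmetric, has trace $V$, and annihilates the all-ones vector ${\bf 1}$. Cauchy--Schwarz
applied to its other $n-1$ eigenvalues gives $(n-1)\sigma\ge V^2$. Also $2nN>8$, as $n\ge 2$.
All three terms of (\ref{final}) are thus nonnegative, and so all three vanish.
In particular $\theta=1$, which proves (\ref{energy}).

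Finally suppose $V>0$. Vanishing of the second term makes $C$ a positive multiple of the orthogonal
projection onto ${\bf 1}^\perp$, and then $\tau=0$ forces $p_i=l/n$ for all $i$.
Equality in (\ref{final}) also requires, for each $i$, equality in the induction hypothesis for $\psi_1$,
which is therefore uniform or a point mass. By the form of $C$, the marginals of $\psi_1$ off $i$ are all equal,
so $\psi_1$ is uniform in either case. Hence $\psi(x)=(l/n)/\binom{n-1}{l-1}$ for every $x$, and $\psi$ is uniform.\qed

\mn{\em Proof of Theorem \ref{Tmain}.}
Let $\psi$ be $\mu$ conditioned on level $l$. Lemma \ref{Lgroup} and Theorem \ref{Tenergy} give
\begin{equation}\label{rho}
\rho\ \le\ \E\,\frac d{d+1}\ \le\ \frac{nV}{nV+n+1}.
\end{equation}
Suppose $V>0$ and equality holds throughout. Then $\mu$ has a constant value $c>0$ on level $l$, and
(\ref{app}) is an equality for the intervals of Lemma \ref{Lgroup}. The case $k=1$ says that
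$\mu(A)\mu(B)=c^2$ whenever $A\sub B$, $|A|=l-1$ and $|B|=l+1$. The inclusion graph between these two levels is
connected, so $\mu$ is constant on each of them, and the product of the two values is $c^2$.
Conversely, a measure of this form has $nV=l(n-l)$ and gives equality in (\ref{ulc}).\qed

\mn{\em Remark.}
Only the intervals with $|I|+|J|=2l$ were used. Also, coordinates with $p_i\in\{0,1\}$ may be deleted
before Theorem \ref{Tenergy} is applied, so in (\ref{main}) one may replace $n$ by the number of $i$ with $0<p_i<1$.

\section{Proofs of Theorem \ref{Tfree} and Proposition \ref{Pfalse}}\label{sec:sharp}

Both proofs use the fact that product measures give equality in Lemma \ref{Lgroup}, so that for them
$\rho=\E[d/(d+1)]$.

\mn{\em Proof of Theorem \ref{Tfree}.}
The function $\Phi$ is concave and $d$ is an integer, so the first inequality in (\ref{rho}) gives
$\rho\le\E\,\Phi(d)\le\Phi(V)$. This is (a).

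For (b), let $l=\lfloor V\rfloor+1$, let $n$ be large, and take the product measure with $w_2=\cdots=w_n=1$.
Varying $w_1$ gives $p_1$ any value $x\in(0,1)$, and then
$$\sum p_i(1-p_i)=l-x^2-\frac{(l-x)^2}{n-1}.$$
The right side is greater than $V$ at $x=0$ and less than $V$ at $x=1$, so it equals $V$ for some $x\in(0,1)$.
The probability that $X$ and $Y$ share an element other than $1$ is at most $l^2/(n-1)$.
Outside this event $d\in\{l-1,l\}$. As $d\le l$ always, and $\Phi$ is linear on $[l-1,l]$, we get
$\rho=\E\,\Phi(d)\to\Phi(V)$ as $n\to\infty$.\qed

\mn{\em Proof of Proposition \ref{Pfalse}.}
Let $[n]$ be the disjoint union of sets $A$ and $B$ of size $m\ge4$, and let $l=m+1$.
Say $X$ has {\em type} $j$ if $|A\sm X|=j$ and $|X\cap B|=2j$; such a set has size $m+j$.
Give weight $9$ to $A$, the only set of type $0$, weight $1$ to each set of type $1$ or $2$, and weight $0$
to all other sets. Let $\mu$ be proportional to these weights.

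The left side of (\ref{app}) vanishes unless $I=A\cap Y$ and $J=A\cup Y$ for some $Y$ of type $2$.
In that case $k=3$ and, before normalization, $\beta_2=9$ and $\beta_3=2\binom42=12$, so (\ref{app}) holds.
Thus $\mu$ has the CAPP. Its marginals on level $l$ are $1-1/m$ on $A$ and $2/m$ on $B$, so $V=3-5/m$, and
$$\rho(\mu)=\frac{9\binom m2\binom m4}{m^2\binom m2^2}=\frac{3(m-2)(m-3)}{4m^2}\ \longrightarrow\ \frac34
\qquad(m\to\infty).$$

Let $\nu$ be the product measure with weights $1$ on $A$ and $w$ on $B$. On level $l$, the
variable $U=|A\sm X|$ has distribution $P_j\propto\binom mj\binom m{j+1}w^j$. Choose $w$ so that $\E U=1$;
then $\nu$ has the same marginals on level $l$ as $\mu$. Since $\E U=1$, we have $\Pr(U\ge2)\le P_0$, whence
$P_2\le P_0$ and $P_1\ge1-2P_0$. Also $P_0P_2/P_1^2=(m-2)/(3m)\ge1/6$. It follows that
$\sqrt6\,P_0\ge1-2P_0$, so $P_0>1/5$.

If $X$ and $Y$ both contain $A$ then $d\le1$, so $\Pr(d\le1)>1/25$ under $\nu$. For all integers $d\ge0$,
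$$\frac d{d+1}\ \le\ \frac34+\frac{d-3}{16}-\frac18\,{\bf 1}_{\{d\le1\}} .$$
Taking expectations and using $\E d=V<3$ gives $\rho(\nu)<3/4-1/200$. For large $m$ this is less than $\rho(\mu)$.\qed

\mn{\em Remark.}
In this example $a_l^2/(a_{l-1}a_{l+1})\to4/3$. The constant in (\ref{main}) also tends to $4/3$, while that in
(\ref{ulc}) tends to $1$.

\section{Degree-constrained subgraphs}\label{sec:graph}

In this section we prove Theorem \ref{Tgraph} and Corollary \ref{Cconv}.

A {\em system} $S$ consists of a graph with $n$ edges, edge weights $\lambda_e>0$, and activities
$w_v:\mathbb Z\to(0,\infty)$ for which $w_v(a+1)/w_v(a)$ is nonincreasing in $a$.
Let $Z_j(S)$ be the sum of the right side of (\ref{holant}) over the $j$-edge sets $H$; it is positive for $0\le j\le n$.
Write $S-e$ for the system with the edge $e$ deleted, and $S^u$ for the system in which $w_u(a)$ is replaced by $w_u(a+1)$.
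Superscripts may be repeated, as in $S^{uv}=(S^u)^v$.

For $1\le j\le n$, let $\Pr_j^S$ be the measure (\ref{holant}) conditioned on $|H|\in\{j-1,j\}$, with expectation $\E_j^S$, and put
$$\pi_j(S)={\textstyle\Pr_j^S}(|H|=j)=\frac{Z_j(S)}{Z_{j-1}(S)+Z_j(S)} .$$
Set $\pi_j(S)=1$ for $j\le0$ and $\pi_j(S)=0$ for $j>n$. The main point is an interlacing property of these numbers.

\begin{lemma}\label{Linter}
For every system $S$, vertex $u$ and integer $j$,
$$\text{\rm(a)}\quad\pi_j(S^u)\le\pi_j(S),\qquad\qquad\text{\rm(b)}\quad\pi_{j+1}(S)\le\pi_j(S^u).$$
\end{lemma}

\noindent{\em Proof.}
We use induction on $n$. By our conventions, (a) is trivial unless $1\le j\le n$, and (b) is trivial unless
$1\le j\le n-1$; this covers $n=0$. Let $n\ge1$. If $u$ is isolated, then $\pi_j(S^u)=\pi_j(S)$ for all $j$.
In that case (a) is trivial, and (b) follows from (a) and (b) for a vertex that is not isolated. So we assume $u$ is not isolated.

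For an edge $e=uv$ (possibly a loop) and $T=S-e$, conditioning on whether $e\in H$ gives
\begin{equation}\label{split}
\pi_j(S)=(1-y)\,\pi_j(T)+y\,\pi_{j-1}(T^{uv}),\qquad y={\textstyle\Pr_j^S}(e\in H),
\end{equation}
for $1\le j\le n$. The measure $\Pr_j^{S^u}$ is $\Pr_j^S$ reweighted by a nonincreasing function of $\deg_H(u)$, so
\begin{equation}\label{cheb}
\E_j^{S^u}\deg_H(u)\ \le\ \E_j^S\deg_H(u).
\end{equation}
As in \cite{CG}, we use such an inequality to choose the edge on which to condition.

\mn{\em Proof of\/} (a). By (\ref{cheb}) there is an edge $e=uv$ for which $x:=\Pr_j^{S^u}(e\in H)$ is at most
$y:=\Pr_j^S(e\in H)$. Applying (\ref{split}) to $S$ and $S^u$, we get
\begin{align*}
\pi_j(S)-\pi_j(S^u)={}&(1-y)\bigl[\pi_j(T)-\pi_j(T^u)\bigr]
+x\bigl[\pi_{j-1}(T^{uv})-\pi_{j-1}(T^{uuv})\bigr]\\
&+(y-x)\bigl[\pi_{j-1}(T^{uv})-\pi_j(T^u)\bigr].
\end{align*}
By induction the first two brackets are nonnegative by (a), and the third by (b) for the system $T^u$ and the vertex $v$.
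So (a) holds for all systems with $n$ edges.

\mn{\em Monotonicity of the degree.} We next deduce from (a) that
\begin{equation}\label{mono}
m_j:=\E\bigl[\deg_H(u)\ \big|\ |H|=j\bigr]\quad\text{is nondecreasing for }0\le j\le n .
\end{equation}
Write $Z_j(S)=\sum_aw_u(a)N_j(a)$, where $N_j(a)$ collects the sets with $\deg_H(u)=a$ and does not involve $w_u$.
Fix $a<b$ and $0<\varepsilon<1$. Let $S'$ and $S''$ be obtained from $S$ by replacing $w_u(t)$ by
$\varepsilon^{|t-a|}$ and $\varepsilon^{|t-b|}$ respectively. Then $S'$ is $S''$ shifted $b-a$ times at $u$, so (a) gives
$Z_j(S')Z_{j-1}(S'')\le Z_{j-1}(S')Z_j(S'')$ for $1\le j\le n$. Letting $\varepsilon\to0$, we obtain
$N_j(a)N_{j-1}(b)\le N_{j-1}(a)N_j(b)$. This proves (\ref{mono}), since
$$Z_j(S)Z_{j-1}(S)\,(m_j-m_{j-1})=\sum_{a<b}(b-a)w_u(a)w_u(b)\bigl[N_{j-1}(a)N_j(b)-N_j(a)N_{j-1}(b)\bigr].$$

\mn{\em Proof of\/} (b). Let $1\le j\le n-1$. By (\ref{cheb}) and (\ref{mono}),
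$$\E_j^{S^u}\deg_H(u)\ \le\ \E_j^S\deg_H(u)\ \le\ m_j\ \le\ \E_{j+1}^S\deg_H(u).$$
So there is an edge $e=uv$ for which $x:=\Pr_j^{S^u}(e\in H)$ is at most $y:=\Pr_{j+1}^S(e\in H)$.
With $T=S-e$, two applications of (\ref{split}) give
\begin{align*}
\pi_j(S^u)-\pi_{j+1}(S)={}&(1-y)\bigl[\pi_j(T^u)-\pi_{j+1}(T)\bigr]
+x\bigl[\pi_{j-1}(T^{uuv})-\pi_j(T^{uv})\bigr]\\
&+(y-x)\bigl[\pi_j(T^u)-\pi_j(T^{uv})\bigr].
\end{align*}
By induction the first two brackets are nonnegative by (b), and the third by (a).\qed

\mn{\em Proof of Theorem \ref{Tgraph}.}
Suppose first that $\mu$ comes from a system. Lemma \ref{Linter} gives $\pi_{j+1}\le\pi_j$, so the rank sequence is
positive and LC. Hence
\begin{equation}\label{gaps}
a_ia_j\ge a_{i-1}a_{j+1}\qquad(1\le i\le j\le n-1).
\end{equation}

To check the CAPP, let $I\sub J$, where $D=J\sm I$ has size $2k>0$. For $H\sub D$, the product $\mu(I\cup H)\mu(J\sm H)$ is a
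positive constant times $\prod_v\tilde w_v(\deg_H(v))$, where
$$\tilde w_v(a)=w_v\bigl(\deg_I(v)+a\bigr)\,w_v\bigl(\deg_J(v)-a\bigr).$$
These activities, with unit edge weights, define a system $S$ with edge set $D$. In this system
$Z_i(S)$ is proportional to $\beta_i(I,J)$, and $H$ and $D\sm H$ have equal weight.

Let $e=uv\in D$ and $T=S-e$. Complementation in $D$ gives $Z_i(T^{uv})=Z_{2k-1-i}(T)$. Combining this with two applications of
Lemma \ref{Linter}(a), we have
$$\frac{Z_{k-1}(T)}{Z_k(T)}=\frac{Z_k(T^{uv})}{Z_{k-1}(T^{uv})}\ \le\ \frac{Z_k(T)}{Z_{k-1}(T)} .$$
So $Z_{k-1}(T)\le Z_k(T)=Z_{k-1}(T^{uv})$. Now sum over $e\in D$. The left side counts each $(k-1)$-set once for each edge it omits,
and the right side counts each $k$-set once for each edge it contains. Thus
$(k+1)Z_{k-1}(S)\le kZ_k(S)$, which is (\ref{app}).

In general we may assume that $w_v$ is supported on a finite interval $[f,g]$, since only finitely many of its values matter.
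For $t\ge1$ redefine $w_v(f-t)=\varepsilon^tw_v(f)$ and $w_v(g+t)=\varepsilon^tw_v(g)$. For small $\varepsilon>0$ this gives a system,
and its measure tends to $\mu$ as $\varepsilon\to0$. Both the CAPP and (\ref{gaps}) pass to the limit, and (\ref{gaps}) excludes internal zeros.
The remaining assertions follow from Theorems \ref{Tmain} and \ref{Tfree}.\qed

\mn{\em Proof of Corollary \ref{Cconv}.}
Take disjoint stars with $r$ and $s$ edges and unit edge weights. Give the centers the activities $b_i/\binom ri$ and $c_i/\binom si$,
and give the leaves constant activities. The rank sequence is proportional to $(a_i)$, and the marginals on level $l$ are $x/r$ on the
first star and $y/s$ on the second. Apply Theorem \ref{Tgraph}.\qed

\section{Consequences for Mason's inequality}\label{sec:mason}

A function $\omega:2^{[n]}\to\mathbb R\cup\{-\infty\}$ is {\em M$^\natural$-concave} if, for all $X,Y$ and $i\in X\sm Y$, the sum
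$\omega(X)+\omega(Y)$ is at most $\omega(X-i)+\omega(Y+i)$ or at most $\omega(X-i+j)+\omega(Y+i-j)$ for some $j\in Y\sm X$.
One example is the function equal to $0$ on the independent sets of a matroid and to $-\infty$ elsewhere. Another is
$\log\mu$ for a random cluster measure $\mu$ with $q\le1$.

We use the following result \cite[Theorem 1.6]{ACDEHW}. If $\omega$ is M$^\natural$-concave and
$F_k=\sum_{|X|=k}e^{\omega(X)}\prod_{i\in X}x_i$, then for $0<k<n$ the polynomial
\begin{equation}\label{zhao}
F_k^2-(1+1/k)F_{k-1}F_{k+1}
\end{equation}
has nonnegative coefficients.

\mn{\em Proof of Corollary \ref{Cmason}.}
Suppose $\log\mu$ is M$^\natural$-concave, and let $I\sub J$ with $|J\sm I|=2k>0$. The exchanges in the definition do not leave $[I,J]$,
so $X\mapsto\log\mu(I\cup X)$ is M$^\natural$-concave on $2^{J\sm I}$. For this function the coefficient of $\prod_{i\in J\sm I}x_i$ in (\ref{zhao}) is
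$\beta_k(I,J)-(1+1/k)\beta_{k-1}(I,J)$. So $\mu$ has the CAPP, and Theorems \ref{Tmain} and \ref{Tfree}(a) apply.
For a matroid of rank greater than $l$ we have $\rho>0$, hence $V>0$, and the stated inequality follows from (\ref{main}) and (\ref{nV}).\qed

\mn{\em Remarks.}
1. It is not enough for (\ref{main}) that $\sum_X\mu(X)\,y^{n-|X|}\prod_{i\in X}x_i$ be Lorentzian in the sense of \cite{BH}. Take $n=3$ and
$$y^3+y^2(x_1+x_2)+\tfrac43\,yx_1x_2 .$$
The support is M-convex and the Hessian of each first partial derivative has at most one positive eigenvalue, so this polynomial is Lorentzian.
At $l=1$ it has $V=1/2$ and $\rho=1/3$, whereas the bound of Theorem \ref{Tmain} is $3/11$.

\mn
2. Chan and Pak \cite{CP} improve the constant $(1+\frac1l)(1+\frac1{n-l})$ of (\ref{ulc}) to $(1+\frac1l)(1+\frac1{P-1})$, where $P\le n-l+1$ is the
largest number of parallel classes in a contraction of the matroid by an independent $(l-1)$-set. Neither this bound nor Corollary \ref{Cmason} is always
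the better one. Theirs is stronger for $l=1$ in a loopless matroid with parallel elements, where all the $p_i$ are equal. Ours is stronger whenever
$P=n-l+1$ and the $p_i$ are not all equal, for instance for $l=3$ and the direct sum of $U_{2,m}$ ($m\ge3$) with two coloops.

\end{document}
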